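\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\tra{{\mathrm{T}}}
\def\HI{H_{\mathrm{I}}}
\def\HII{H_{\mathrm{II}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Hadamard matrices with maximum excess]
{An elementary proof for two families of Hadamard matrices with maximum excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Hirasaka, Momihara and Suda: when $q=4m^2+4m+3$ or $q=2m^2+2m+1$ is a prime power, suitable row and column negations turn Paley's Hadamard matrix of order $4(m^2+m+1)$ into a biregular one with maximum excess. The proof reads the row sums from a $4\times4$ or a $2\times2$ matrix. It covers all prime powers in the two families and uses no Gauss sums, Jacobi sums or block designs. We also recover their sufficient condition for a Paley matrix to be equivalent to a regular one.
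\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}
A square matrix $H$ of order $n$ with entries $\pm1$ is an {\it Hadamard matrix} if $HH^\tra=nI$. Its {\it excess} $E(H)$ is the total of its entries. We call $H$ {\it regular} if its row sums have a single positive value, and {\it biregular} if they are nonnegative and have exactly two values. A {\it switching} of $H$ is a matrix obtained from $H$ by negating a set of rows and a set of columns; it is again an Hadamard matrix.

Throughout, $m$ is a positive integer. For the orders $n=4(m^2+m+1)$, the upper bound of Hammer, Levingston and Seberry~\cite{HLS}, as stated in \cite[Proposition~1.1]{HMS}, equals $n(2m+1)$; see also \cite{KF}. We use it in the following form, which we prove in Section~\ref{sec:pre} for completeness.

\begin{proposition}\label{prop:bound}
An Hadamard matrix $H$ of order $n=4(m^2+m+1)$ satisfies $E(H)\le n(2m+1)$. Equality holds if and only if its row sums all lie in $\{2m-2,2m+2\}$ or all lie in $\{2m,2m+4\}$, and then $H$ is biregular.
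\end{proposition}

Constructions of matrices with maximum excess can be found in \cite{FK,HLS,KK}, and recent related work in \cite{KZ}. Hirasaka, Momihara and Suda~\cite{HMS}, extending a method developed for conference matrices in \cite{MS}, attained the bound above by switching Paley's matrices, which we now recall.

Let $q$ be an odd prime power and $\eta$ the quadratic character of $\F_q$, with $\eta(0)=0$. Write ${\bf 1}$ for the all-one vector, and put
\[
M=(\eta(j-i))_{i,j\in\F_q},\qquad
C=\begin{pmatrix}0&\eta(-1){\bf 1}^\tra\\ {\bf 1}&M\end{pmatrix}.
\]
This is Paley's conference matrix~\cite{P}; it satisfies $C^\tra=\eta(-1)C$ and $C^\tra C=qI$. Hence
\begin{equation}\label{eq:paley}
\HI=I+C\qquad\text{and}\qquad
\HII=\begin{pmatrix}C+I&C-I\\ C-I&-C-I\end{pmatrix}
\end{equation}
are Hadamard matrices for $q\equiv3$ and $q\equiv 1\pmod 4$, respectively. The matrices (1.2) and (1.3) of \cite{HMS} are $\HI$ with its first row negated, and $\HII$ with its rows and columns listed in another order. Thus the next two theorems are the main result of \cite{HMS} (Theorems~1.2 and~1.3 there), together with the row sums found in that paper. We prove them in Sections~\ref{sec:I} and~\ref{sec:II}.

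\begin{theorem}\label{thm:I}
Let $q=4m^2+4m+3$ be a prime power. Then $\HI$, of order $n=4(m^2+m+1)$, has a biregular switching with the maximum excess $n(2m+1)$, whose row sums are $2m-2$ and $2m+2$.
\end{theorem}

\begin{theorem}\label{thm:II}
Let $q=2m^2+2m+1$ be a prime power. Then $\HII$, of order $n=4(m^2+m+1)$, has a biregular switching with the maximum excess $n(2m+1)$, whose row sums are $2m-2$ and $2m+2$ for odd $m$, and $2m$ and $2m+4$ for even $m$.
\end{theorem}

The proof in \cite{HMS} is the only earlier one known to us. It encodes the switching by intersection sets in block designs, expresses the intersection numbers through Gauss sums of orders $8$ and $4$, and appeals to evaluations of Gauss and Jacobi sums and to the Davenport--Hasse formula. Auxiliary parameters must then be matched to the undetermined signs in those evaluations.

We instead switch $C$ at the outset, so that it splits into equal blocks with constant row sums. By orthogonality, these sums give a representation $q=a^2+2b^2$ or $q=a^2+b^2$. One binomial coefficient shows that $a$ and $b$ are prime to $q$. The representation must then be the one in the hypothesis, namely $(2m+1)^2+2\cdot1^2$ or $m^2+(m+1)^2$, and both theorems follow by adding up rows. In Section~\ref{sec:reg} the same viewpoint gives the remaining theorem of \cite{HMS}, on regular matrices.

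The ingredients are classical, and our contribution is to combine them into a proof of these theorems. The description of $C$ by an alternating form, and its cyclic block forms, are due to Goethals and Seidel~\cite{GS} and to Delsarte, Goethals and Seidel~\cite{DGS}. Blocks of orders $(q+1)/2$ and $(q+1)/4$ underlie the constructions of Turyn~\cite{T} and Whiteman~\cite{W}; see \cite{YY} for the connection with Gauss sums. Computing the excess from row sums of blocks is a standard device; cf.\ \cite{HLS,KK}. Reducing a character sum to binomial coefficients modulo $p$ goes back to Gauss and Jacobi (see \cite{BEW}), and the argument for Lemma~\ref{lem:unique} goes back to Euler.

\section{Preliminaries}\label{sec:pre}
\subsection{The upper bound on the excess}
\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Put $k=2m+1$, so that $n=k^2+3$. Write the row sums as $k+t_i$, and let $T=\sum_it_i=E(H)-nk$. From $\|H{\bf 1}\|^2=n^2$ we get $\sum_it_i^2=3n-2kT$. The row sums are even, and they are congruent modulo $4$ because any two rows differ in an even number $n/2$ of places. So there is $\epsilon\in\{1,-1\}$ with $t_i\equiv\epsilon\pmod4$ for all $i$. Every term of
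\[
\sum_i(t_i-\epsilon)(t_i+3\epsilon)=-2(k-\epsilon)T
\]
is then nonnegative. Hence $T\le0$, with equality exactly when all row sums lie in $\{k+\epsilon,k-3\epsilon\}$. In that case both values occur, since the mean is $k$.
\end{proof}

\subsection{Paley matrices and transversals}
Fix $\theta\in\F_{q^2}^\ast$ with $\theta^q=-\theta$, and define
\[
[x,y]=(x^qy-xy^q)/\theta,\qquad x,y\in\F_{q^2}.
\]
This is a nonzero alternating $\F_q$-bilinear form with values in $\F_q$, and
\begin{equation}\label{eq:scale}
[zx,zy]=z^{q+1}[x,y].
\end{equation}
A {\it transversal} is a set $R$ of representatives for the cosets of $\F_q^\ast$ in $\F_{q^2}^\ast$. Put $C_R=(\eta([x,y]))_{x,y\in R}$.

If $[v,w]=1$, the transversal $\{w\}\cup\{v+iw:i\in\F_q\}$ gives $C$ itself. Replacing a representative $x$ by $tx$, with $t\in\F_q^\ast$, multiplies its row and its column by $\eta(t)$. Therefore, with rows and columns labeled by the cosets, every $C_R$ equals $DCD$ for a diagonal matrix $D$ with diagonal entries $\pm1$. Substituting $C_R$ for $C$ in \eqref{eq:paley} conjugates $\HI$ by $D$ and $\HII$ by $\mathrm{diag}(D,D)$. These are switchings, so {\it we may build $\HI$ and $\HII$ from any transversal}.

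We say that a partition of $R$ into parts $R_i$ has {\it quotient matrix} $Q$ if every row of the $R_i\times R_j$ block of $C_R$ has sum $Q_{i,j}$.

\begin{lemma}\label{lem:two}
Let $q\equiv1\pmod4$. If some transversal has a partition with quotient matrix
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then $\HII$ has a switching whose row sums lie in $\{2|a|,\,2|b+1|,\,2|c-1|,\,2|d|\}$.
\end{lemma}
\begin{proof}
Build $\HII$ from this transversal. It splits into $4\times4$ blocks with constant row sums. After the second block column is negated, the row sums are the entries of
\[
\begin{pmatrix}
a+1&b&a-1&b\\ c&d+1&c&d-1\\ a-1&b&-a-1&-b\\ c&d-1&-c&-d-1
\end{pmatrix}
\begin{pmatrix}1\\-1\\1\\1\end{pmatrix}
=2\begin{pmatrix}a\\c-1\\-b-1\\-d\end{pmatrix}.
\]
Now negate the rows with negative sum.
\end{proof}

\subsection{Two facts from elementary number theory}
The first fact is Lucas' theorem~\cite{L}, in this form: a prime $p$ does not divide $\binom hi$ if no base-$p$ digit of $i$ exceeds the corresponding digit of $h$. The second is the uniqueness of proper representations.

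\begin{lemma}\label{lem:unique}
Let $q$ be a power of an odd prime $p$, and let $d\in\{1,2\}$. Suppose that $q=a^2+db^2=x^2+dy^2$ in integers, where $p\nmid\gcd(a,b)$ and $p\nmid y$. Then either $b^2=y^2$, or $d=1$ and $a^2=y^2$.
\end{lemma}
\begin{proof}
We have $p\nmid a$, since otherwise $p$ would divide $b$ as well. The two factors on the left of
\[
(ay-bx)(ay+bx)=q(y^2-b^2)
\]
have sum $2ay$, which is prime to $p$, so $q$ divides one of them. Changing the sign of $b$ if necessary, assume that $q\mid ay-bx$. Since
\[
q^2=(ax+dby)^2+d(ay-bx)^2,
\]
either $ay-bx=0$, or $d=1$ and $ax+by=0$. In the first case $b^2=y^2$. In the second, $q(a^2-y^2)=a^2x^2-b^2y^2=0$.
\end{proof}

\section{Basic partition of the Paley conference matrix}\label{sec:basic}
In this section $q=p^f$ with $p$ prime, and we assume that either
\[
e=4\ \text{ and }\ q\equiv3\pmod 8,\qquad\text{or}\qquad e=2\ \text{ and }\ p\equiv1\pmod4.
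\]
Then $r=(q+1)/e$ is odd. Let $U$ be the subgroup of order $r$ of $\F_{q^2}^\ast$, let $\omega$ be a primitive element of $\F_{q^2}$, and put $\zeta=\omega^r$. As $\gcd(r,q-1)=1$, the group $U$ embeds in the cyclic group $\F_{q^2}^\ast/\F_q^\ast$ of order $er$, in which $\zeta$ has order $e$. Since $e$ and $r$ are coprime,
\begin{equation}\label{eq:R}
R=U\cup\zeta U\cup\dots\cup\zeta^{e-1}U
\end{equation}
is a transversal. Define the integers
\[
\phi(z)=\sum_{u\in U}\eta([1,zu])\quad(z\in\F_{q^2}),\qquad s_j=\phi(\zeta^j)\quad(j\in\Z).
\]
Clearly $\phi(tzu)=\eta(t)\phi(z)$ for $t\in\F_q$ and $u\in U$. The element $\zeta^e=\omega^{q+1}$ generates $\F_q^\ast$, so it and its odd power $\zeta^{q+1}$ are nonsquares of $\F_q$. In particular,
\begin{equation}\label{eq:anti}
s_{j+e}=-s_j.
\end{equation}

\begin{proposition}\label{prop:basic}
With this notation, the following hold.
\begin{enumerate}
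\item[(i)] The partition \eqref{eq:R} has quotient matrix $Q=((-1)^is_{j-i})_{0\le i,j<e}$.
\item[(ii)] $s_0^2+\dots+s_{e-1}^2=q$.
\item[(iii)] At least one of $s_0,\dots,s_{e-1}$ is not divisible by $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) For $x\in\zeta^iU$, equation \eqref{eq:scale} gives
\[
\sum_{u\in U}\eta([x,\zeta^ju])=\eta(x^{q+1})\,\phi(\zeta^j/x)=(-1)^is_{j-i}.
\]

(ii) Let ${\bf x}$ be the characteristic vector of $U$ in $R$. By (i), $C_R{\bf x}$ has the value $(-1)^is_{-i}$ at each of the $r$ elements of $\zeta^iU$. Now use $\|C_R{\bf x}\|^2=q\|{\bf x}\|^2=qr$ and \eqref{eq:anti}.

(iii) Every nonzero value of $\phi$ is one of $\pm s_0,\dots,\pm s_{e-1}$, so it suffices to show that $\phi$ is not identically zero modulo $p$. Put $h=(q-1)/2$. By Euler's criterion $\eta(t)=t^h$, and because $u^q=u^{-1}$ for $u\in U$, we have in $\F_{q^2}$
\[
\theta^h\phi(z)=\sum_{u\in U}(zu-z^qu^{-1})^h
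=\sum_{i=0}^h(-1)^i\binom hi\Big(\sum_{u\in U}u^{h-2i}\Big)z^{h+(q-1)i}.
\]
The right side is a polynomial in $z$ of degree less than $q^2$, so we need only find one nonzero coefficient. Take $i=\lfloor q/(2e)\rfloor$. Then $h-2i=0$ if $e=2$, and $h-2i=r$ if $e=4$. The corresponding coefficient is therefore $\pm r\binom hi$, and $p\nmid r$.

By long division, the base-$p$ digits of $i=\lfloor p^f/(2e)\rfloor$ are the numbers $\lfloor p\rho_j/(2e)\rfloor$, $0\le j<f$, where $\rho_j$ is the remainder of $p^j$ modulo $2e$. If $e=2$, then $\rho_j=1$. If $e=4$, then $p^f\equiv3\pmod8$ forces $p\equiv3\pmod 8$, so $\rho_j\in\{1,3\}$. In both cases $\rho_j<e$, so every digit of $i$ is at most $(p-1)/2$. All $f$ digits of $h$ equal $(p-1)/2$, and Lucas' theorem gives $p\nmid\binom hi$.
\end{proof}

\begin{remark}
When $q$ is prime, (iii) follows at once from (ii). Its purpose is to exclude representations such as $27=3^2+2\cdot3^2$ and $25=0^2+5^2$.
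\end{remark}

\section{Biregular matrices of maximum excess: the case $q=4m^2+4m+3$}\label{sec:I}
\begin{proof}[Proof of Theorem~\ref{thm:I}]
Here $q=(2m+1)^2+2\equiv3\pmod8$, so Proposition~\ref{prop:basic} applies with $e=4$. Since $C_R$ is skew-symmetric and the parts have equal size, $Q$ is skew-symmetric. As $Q_{0,0}=s_0$, $Q_{0,1}=s_1$ and $Q_{1,0}=-s_{-1}=s_3$, this gives $s_0=0$ and $s_3=-s_1$. Put $a=s_2$ and $b=s_1$. Then $q=a^2+2b^2$ with $p\nmid\gcd(a,b)$, and Lemma~\ref{lem:unique} with $(x,y)=(2m+1,1)$ gives $b=\pm1$ and $a=\pm(2m+1)$. Replacing $\omega$ by $\omega^{-1}$ changes $s_2$ into $s_{-2}=-s_2$, so we may assume that $a=2m+1$.

The row sums of $I+C_R$ are those of
\[
I+Q=\begin{pmatrix}
1&b&a&-b\\ -b&1&-b&-a\\ -a&b&1&b\\ b&a&-b&1
\end{pmatrix},
\]
namely $1+a$ and $1-a\pm2$. After the rows with negative sum are negated, they become $2m+2$ and $2m-2$. Proposition~\ref{prop:bound} finishes the proof.
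\end{proof}

\section{Biregular matrices of maximum excess: the case $q=2m^2+2m+1$}\label{sec:II}
\begin{proof}[Proof of Theorem~\ref{thm:II}]
Since $2q=(2m+1)^2+1$, the number $-1$ is a square modulo the prime $p$ dividing $q$. Thus $p\equiv1\pmod4$, and Proposition~\ref{prop:basic} applies with $e=2$. With $a=s_0$ and $b=s_1$, it gives
\[
Q=\begin{pmatrix}a&b\\b&-a\end{pmatrix},\qquad q=a^2+b^2,\qquad p\nmid\gcd(a,b).
\]
Lemma~\ref{lem:unique} with $(x,y)=(m+1,m)$ shows that $\{|a|,|b|\}=\{m,m+1\}$. Moreover $b$ is odd, being a sum of $r$ terms $\pm1$. By Lemma~\ref{lem:two}, some switching of $\HII$ has its row sums in $\{2|a|,\,2|b|-2,\,2|b|+2\}$. If $m$ is odd, then $|b|=m$ and this set is $\{2m-2,2m+2\}$. If $m$ is even, then $|b|=m+1$ and it is $\{2m,2m+4\}$. Again Proposition~\ref{prop:bound} finishes the proof.
\end{proof}

\section{Regular Hadamard matrices}\label{sec:reg}
This section is not needed for Theorems~\ref{thm:I} and~\ref{thm:II}. Here we deduce the third theorem of \cite{HMS} (Theorem~1.4, stated in full as Theorem~6.1 there) from Lemma~\ref{lem:two}.

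Let $\psi$ be the canonical additive character of $\F_q$, and write $\Psi(X)=\sum_{z\in X}\psi(z+z^q)$ for $X\subseteq\F_{q^2}$. The hypothesis involves the quadratic Gauss sum $G=\sum_{t\in\F_q}\eta(t)\psi(t)$, about whose value we use only that $G\ne0$.

\begin{theorem}\label{thm:reg}
Let $q=2m^2-1$ be a prime power with $m$ odd, $\omega$ a primitive element of $\F_{q^2}$, and $\tau\in\{1,-1\}$. Suppose that $\F_{q^2}^\ast$ has a partition $X_1,X_2,X_3,X_4$ such that
\begin{enumerate}
\item[(1)] $X_j=\omega^{2m^2}X_{j+2}$ for $j=1,2$;
\item[(2)] each $X_j$ is invariant under multiplication by $\omega^{4m^2}$;
\item[(3)] for $i,j\in\{1,2\}$, $x\in X_i$ and $a=\omega^{-\tau m^2}x^q$,
\[
\Psi(aX_j)-\Psi(aX_{j+2})=Q_{i,j}\,G,\quad\text{where }\
Q=\begin{pmatrix}-m&-m-1\\-m+1&m\end{pmatrix}.
\]
\end{enumerate}
Then $\HII$, of order $4m^2$, has a regular switching.
\end{theorem}

In \cite{HMS} the sets satisfy (1) and (2), and are required to define an association scheme whose first eigenmatrix is Table~1 of that paper. That requirement implies (3): in the rows $Y_1$ and $Y_2$ of the table, subtract column $X_{j+2}$ from column $X_j$.

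\begin{proof}
Since $2m^2=q+1$, conditions (1) and (2) say that the squares of $\F_q^\ast$ preserve each $X_j$, while the nonsquares interchange $X_j$ and $X_{j+2}$. So there is a transversal $R=R_1\cup R_2$ with $R_j\subseteq X_j$. The sets $X_j$ and $X_{j+2}$ then consist of the products $ty$, $y\in R_j$, with $\eta(t)=1$ and $\eta(t)=-1$, respectively.

Take $\theta=\omega^{\tau m^2}$, which satisfies $\theta^q=-\theta$. For $x\in R_i$ and $a=x^q/\theta$ we have $ay+(ay)^q=[x,y]$, whence
\[
Q_{i,j}\,G=\sum_{y\in R_j}\sum_{t\in\F_q}\eta(t)\psi(t[x,y])=G\sum_{y\in R_j}\eta([x,y]).
\]
Thus $R_1\cup R_2$ has quotient matrix $Q$, and Lemma~\ref{lem:two} gives a switching with all row sums equal to $2m$.
\end{proof}

\section{An open problem}
Hirasaka, Momihara and Suda found the required association schemes for $m=3$ and $5$, and asked whether they exist for larger $m$. By Lemma~\ref{lem:two}, a positive answer to the following weaker form of their question would already yield regular Hadamard matrices.

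\begin{problem}
For which odd $m\ge7$, with $q=2m^2-1$ a prime power, does some transversal have a partition whose quotient matrix is the matrix $Q$ of Theorem~\ref{thm:reg}?
\end{problem}

\end{document}
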